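# Renormalization of Conserved Currents in a General Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In QED the Noether current for electron number gives the wrong charge, and a multiple of the divergence of the field strength repairs it. This has been stated to extend to any gauge theory. We show (a) which counterterms a conserved current needs in a general renormalizable gauge theory, and what charge it measures in a Coulomb phase, (b) that a current of dimension three can measure particle number if and only if its mixing with the photons vanishes on every monopole charge, and (c) that in $\mathcal N=2$ supersymmetric QCD no local current of any dimension measures a quantized quark number in all vacua. The condition in (b) holds in the Standard Model. It fails in an $SU(2)$ Higgs model, where the $W$ boson carries a finite, calculable fermion number. Result (c) follows from a sharp lower bound on the variation of the charges between vacua, which the Noether current attains.

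## I. Introduction

The integral of a Noether charge density is usually taken to count particles. Collins, Manohar and Wise [1] showed that this is wrong in QED. The electron number current mixes with $\partial_\nu F^{\nu\mu}$, and only one value of the mixing coefficient gives the electron unit charge. The renormalization of the total charge had been noticed by Lurié [2]. Reference [1] concludes that the theorem extends to every gauge theory, although it treats only QED.

The renormalization of the current does extend. The existence of a correct number current does not. In this article we determine when such a current exists, with the following results:

- To all orders, the only counterterms are divergences of the field strengths of the abelian factors of the gauge group.
- In a Coulomb phase the measured charge is the particle number plus a linear function of the electric and magnetic charges. This function is fixed by a complex vector $\sigma$, the zero-momentum mixing of the current with the photons.
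- A correct current of dimension three exists if and only if $\sigma\cdot p=0$ for every monopole charge $p$. QED and the Standard Model pass this test because they have no monopoles.
- For a semisimple gauge group the dimension-three current is finite and unique, and its charge can still be wrong. We compute the error in an $SU(2)$ model.
- In that model an operator of dimension four repairs the charge. In $\mathcal N=2$ $SU(N_c)$ QCD no local operator does so in all vacua. For the quark number $\sum_i t_iN_i$, a natural measure $\mathcal D$ of the variation of the charges obeys $\mathcal D\ge\sum_i t_i^2$ for every current, with equality for the Noether current.

The difficulty can be seen from the effect of an improvement term on the charge:
$$
j^\mu\to j^\mu+\partial_\nu X^{\nu\mu},\qquad Q\to Q+\oint_\infty d\Sigma_i\,X^{i0}. \tag{1}
$$
The surface term is nonzero when $X$ can create a photon. In QED the field strength is both the ultraviolet (UV) counterterm and the field that creates the photon. A broken nonabelian theory can have a photon but no gauge-invariant field strength of dimension two. The vacuum is then still polarized, and there is no counterterm to adjust.

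Several ingredients are known. The counterterms are those of kinetic mixing [3,4], whose magnetic analogue is studied in [5]. Monopoles carry fractional electric charge [6] and fractional fermion number [7]. The closest work on the supersymmetric theory is by Ferrari [8] and by Carlino, Konishi and Terao [9]. The latter obtained the term ${\rm Re}\,\sigma\cdot p$ of our Eq. (9). They did not include the term in ${\rm Im}\,\sigma$, which is the effect of [1] and is needed for duality invariance. Seiberg and Witten [10] found that monodromies shift the integer quark numbers, which is the qualitative reason behind our last result. To our knowledge the existence criterion, the $SU(2)$ counterexample and the bound on all currents are new.

The UV argument is perturbative. The charge formula assumes a Coulomb phase, as defined below. The supersymmetric result is nonperturbative and takes the known low-energy solution [10,11] as input.

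## II. General argument

Consider a renormalizable four-dimensional theory of scalars, spin-$\frac12$ fermions and gauge fields $V^A_\mu$. The gauge algebra is $\mathfrak g_s\oplus\mathfrak u(1)^k$, with $\mathfrak g_s$ compact and semisimple. The abelian generators are $Y_a$. Their couplings are placed in the kinetic terms, so that their field strengths $f^a_{\mu\nu}$ are not renormalized. A global $U(1)$ with generator $N$ acts linearly on the matter fields and commutes with the gauge group.

We assume that neither symmetry is anomalous. We use a linear covariant gauge and a mass-independent subtraction that respects the Ward identities. We call it $\overline{\rm MS}$, with the usual symmetry-restoring counterterms understood in a chiral theory. The counterterms are then the same in the symmetric and Higgs phases.

We need two standard lemmas [12]. Suppose a Lorentz vector, polynomial in the fields and their derivatives, is conserved without use of the equations of motion. Then it equals $\partial_\nu X^{\nu\mu}$ for an antisymmetric polynomial $X$. If the vector is gauge invariant, $X$ can be chosen gauge invariant.

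Let $j^\mu_{\rm N}$ be the Noether current, written in bare fields. We claim that the renormalized current is
$$
j^\mu_{\overline{\rm MS}}=j^\mu_{\rm N}-\delta\kappa_a\,\partial_\nu f^{a\nu\mu}. \tag{2}
$$

Suppose counterterms of this form have made the one-particle-irreducible insertions of the current finite through $\ell-1$ loops. The divergence at $\ell$ loops is a local polynomial $\Delta^\mu$ of dimension at most three. The counterterms do not change the Ward identity of the current, whose right-hand side consists of finite renormalized functions. Hence $\partial_\mu\Delta^\mu=0$ identically, and $\Delta^\mu=\partial_\nu X^{\nu\mu}$ with $X$ of dimension at most two. By averaging, we may take $X$ to be Lorentz covariant and invariant under constant gauge transformations.

A fermion bilinear has dimension three, and scalars and ghosts carry no Lorentz index. The two indices of $X$ must therefore come from derivatives and gauge potentials. The only candidates are
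$$
c_A\,\partial^{[\nu}V^{A\mu]},\qquad c_{AB}V^{A\nu}V^{B\mu},
$$
and their duals, with $c_A$ invariant and $c_{AB}$ invariant and antisymmetric. On a compact Lie algebra, such tensors vanish unless all their indices are abelian. The abelian Ward identities make $\Delta^\mu$ invariant under local abelian gauge transformations, which excludes the terms quadratic in $V$. The dual of $f^a$ has zero divergence. Only $\partial_\nu f^{a\nu\mu}$ remains, and the induction is complete.

Now couple a background field $C_\mu$ through $-C_\mu j^\mu$, and let $H=dC$. The counterterm becomes $-\frac12\delta\kappa_a f^a_{\mu\nu}H^{\mu\nu}$, so $\delta\kappa_a$ is the kinetic-mixing counterterm. Since $j_{\rm N}$ and $f^a$ do not depend on the subtraction scale $\mu$,
$$
\mu\frac{d}{d\mu}j^\mu_{\overline{\rm MS}}=-\Big(\mu\frac{d\,\delta\kappa_a}{d\mu}\Big)\partial_\nu f^{a\nu\mu}. \tag{3}
$$

Call a finite, Hermitian, gauge-invariant local current *admissible* if it has the same Ward identities as $j_{\rm N}$. Two admissible currents differ by an identically conserved vector. By the lemmas, every admissible current is
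$$
j^\mu=j^\mu_{\overline{\rm MS}}+\partial_\nu X^{\nu\mu}, \tag{4}
$$
with $X$ gauge invariant. At dimension three the only freedom is $X=c_af^a$, with real $c_a$.

Next we compute the charge. We choose a vacuum in a *Coulomb phase*, by which we mean the following:

1. The massless vector particles are $r$ photons $A^I$, with unbroken generators $T_I$. Confining sectors with a mass gap are allowed.
2. The symmetry $N$ is unbroken, after adding a gauge generator to it if necessary.
3. Any other massless fields are neutral under $N$ and the $T_I$, and all massless fields become free at long distances.

Below the gap the theory is described by a local effective action, in which a stable massive particle is a world line. In a weakly coupled Higgs phase this holds to all orders by decoupling [13]. Beyond perturbation theory it is part of our definition of the phase.

A particle has electric charges $n_I$, magnetic fluxes $2\pi p^I$ and particle number $N$. The charge that a current assigns to it is
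$$
Q=\lim_{R\to\infty}\int_{|\mathbf z|<R}d^3\mathbf z\,\langle j^0(\mathbf z)\rangle, \tag{5}
$$
evaluated in a localized state at rest. This is the zero-momentum-transfer charge of [1].

Gauge invariance fixes the world-line coupling $-\int(n_IA^I+NC)$ exactly. Since the massless fields are neutral, the potentials appear elsewhere only through their field strengths. Give $C$ the index $0$, and let $\alpha,\beta=0,\dots,r$. The leading gauge-field terms are
$$
\mathcal L=\frac1{4\pi}\Big[{\rm Im}\,\tau_{\alpha\beta}\,(\mathbf E^\alpha\!\cdot\mathbf E^\beta-\mathbf B^\alpha\!\cdot\mathbf B^\beta)-2\,{\rm Re}\,\tau_{\alpha\beta}\,\mathbf E^\alpha\!\cdot\mathbf B^\beta\Big]. \tag{6}
$$
We write $\tau=\theta+iK$ for the photon block $\tau_{IJ}$, with $K>0$, and define the mixing $\sigma_I=\tau_{0I}$.

Let $\mathbf D_\alpha$ be the derivative of the full bulk action with respect to $\mathbf E^\alpha$, at $C=0$. Consider a sphere enclosing the particle. The relation $j^0=-\delta S/\delta C^0$, Gauss's law and the Bianchi identity give
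$$
Q=N-\oint\langle\mathbf D_0\rangle,\qquad \oint\langle\mathbf D_I\rangle=n_I,\qquad \oint\langle\mathbf B^I\rangle=2\pi p^I, \tag{7}
$$
where
$$
\mathbf D_\alpha=\frac1{2\pi}\big({\rm Im}\,\tau_{\alpha J}\,\mathbf E^J-{\rm Re}\,\tau_{\alpha J}\,\mathbf B^J\big)+\dots \tag{8}
$$

The omitted operators have dimension at least three, because the field strengths and their duals are the only gauge-invariant two-forms of dimension two. Apart from the particle's mass, all world-line couplings are marginal or irrelevant. The expectation values of the omitted operators therefore fall at least as $R^{-3}$, up to logarithms, and their fluxes vanish as $R\to\infty$.

The last two relations in Eq. (7) now give $\oint\langle\mathbf E\rangle=2\pi K^{-1}(n+\theta p)$. The first then gives
$$
Q=N+{\rm Re}\,\sigma\cdot p-{\rm Im}\,\sigma\cdot K^{-1}(n+\theta p). \tag{9}
$$
There are unique real vectors $x$ and $y$ with $\sigma=y-\tau x$. In terms of them,
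$$
Q=N+x\cdot n+y\cdot p. \tag{10}
$$

These formulae hold for every admissible current. At low energies the operator $X$ in Eq. (4) reduces to a combination of the $F^I$ and $\tilde F^I$, plus terms of higher dimension. The coefficient of $F^I$ shifts ${\rm Im}\,\sigma_I$, and that of $\tilde F^I$ shifts ${\rm Re}\,\sigma_I$.

## III. One-loop verification

The standard vacuum polarization graphs in $4-2\epsilon$ dimensions give the pole
$$
\delta\kappa_a=-\frac{b_a\mu^{-2\epsilon}}{\epsilon},\qquad b_a=\frac1{24\pi^2}\sum_{\rm Weyl}NY_a+\frac1{48\pi^2}\sum_{\substack{\rm complex\\ \rm scalars}}NY_a . \tag{11}
$$
The right-hand side of Eq. (3) is thus $-2b_a\partial_\nu f^{a\nu\mu}$ at this order. Dirac fermions of masses $M$ contribute the finite part
$$
\frac{{\rm Im}\,\sigma_I}{2\pi}=-\frac1{12\pi^2}\sum Nn_I\ln\frac{M^2}{\mu^2}. \tag{12}
$$

In QED we have $N=n=1$ and $K=2\pi/e^2$. Equation (9) gives $Q=1+(e^2/12\pi^2)\ln(m^2/\mu^2)$ for the $\overline{\rm MS}$ current, in agreement with [1].

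There is also an all-orders check. For the unsubtracted Noether current of regulated QED, the loop part of the effective action depends only on $A+C$. Hence ${\rm Im}\,\sigma/2\pi=e_{\rm phys}^{-2}-e_0^{-2}$, and Eq. (9) gives $Q=e_{\rm phys}^2/e_0^2$. This is Lurié's result.

## IV. Fermion number of the $W$ boson

Take $SU(2)$ with coupling $g$, a real adjoint scalar $\Phi$, and a Dirac doublet with mass term $\bar\psi(m+h\Phi)\psi$. Let $N$ be fermion number. There is no abelian factor, so the Noether current is finite and is the only admissible current of dimension three.

Let $\langle\Phi\rangle=vT$, where $T={\rm diag}(1,-1)$ and $0<hv<m$. The fermions have $n=\pm1$ and masses $m\pm hv$. The $W^\pm$ have $n=\pm2$ and $N=0$, and they are stable for $M_W<2m$. The coupling of a unit charge is $g/2$, so $K=8\pi/g^2$.

Only the fermion loop contributes to $\sigma$ at one loop. The scale $\mu$ cancels in Eq. (12) because ${\rm tr}\,T=0$, leaving
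$$
\frac{{\rm Im}\,\sigma}{2\pi}=-\frac1{6\pi^2}\ln\frac{m+hv}{m-hv}.
$$
Equation (9) then gives
$$
Q(W^\pm)=\pm\frac{g^2}{12\pi^2}\ln\frac{m+hv}{m-hv}+\text{higher orders}. \tag{13}
$$

This is nonzero and scheme independent. It varies continuously with $hv/m$, so it cannot be absorbed by adding a fixed multiple of $n$ to the label $N$. No counterterm is available to remove it. The construction of [1] therefore fails in this theory.

The same happens for any simple group broken to a Coulomb phase by an adjoint $\Phi$, with a Dirac fermion in any nontrivial representation. Along the direction $\langle\Phi\rangle$, Eq. (12) becomes
$$
-\frac1{6\pi^2}\,{\rm tr}\big[\langle\Phi\rangle\ln(1+h\langle\Phi\rangle/m)\big].
$$
For small $h>0$, every nonzero eigenvalue of $\langle\Phi\rangle$ contributes with the same sign, so there is no cancellation.

## V. Redefinition of current

Decompose the unbroken generators as $T_I=w^a_IY_a+(\text{an element of }\mathfrak g_s)$, and define
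$$
P=\{p\in\mathbb R^r:\ w^a_Ip^I=0\ \text{for all }a\}.
$$
This is the space of photon directions that lie inside $\mathfrak g_s$. Since $f^a$ obeys the Bianchi identity exactly, the magnetic charge of any particle lies in $P$. Conversely, $P$ is spanned by the charges of the 't Hooft–Polyakov monopoles [14]. We assume that these charges occur in the spectrum, and that the electric charges of particles with $p=0$ span $\mathbb R^r$.

We will show that *an admissible current of dimension three with $Q=N$ for every particle exists if and only if*
$$
\sigma\cdot p=0\qquad\text{for all }p\in P. \tag{14}
$$
*Here $\sigma$ may be computed with any admissible current of dimension three.*

The difference $V^a_\mu-w^a_IA^I_\mu$ is invariant under the low-energy gauge transformations. Its low-energy expansion thus starts at dimension two, and that of its curl at dimension three. Hence $f^a=w^a_IF^I$, up to terms that do not affect $\sigma$. The general dimension-three current and its mixing are therefore
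$$
j^\mu=j^\mu_{\overline{\rm MS}}+c_a\partial_\nu f^{a\nu\mu},\qquad \sigma_I=\sigma_I^{\overline{\rm MS}}-2\pi i\,c_aw^a_I. \tag{15}
$$
For $p\in P$, the number $\sigma\cdot p$ does not depend on $c_a$. A change of scale or scheme only changes $c_a$, so $\sigma\cdot p$ is a renormalization-group invariant.

By Eq. (9), $Q=N$ for all particles with $p=0$ exactly when ${\rm Im}\,\sigma=0$. This requires
$$
2\pi\,c_aw^a_I={\rm Im}\,\sigma_I^{\overline{\rm MS}}. \tag{16}
$$
The vectors $w^a$ span the annihilator of $P$. Equation (16) therefore has a solution exactly when ${\rm Im}\,\sigma\cdot p=0$ on $P$. Once it is solved, Eq. (9) reduces to $Q=N+{\rm Re}\,\sigma\cdot p$. The magnetic particles then have the right charge exactly when ${\rm Re}\,\sigma\cdot p=0$ on $P$. This proves the criterion.

It has the following consequences:

- If $P=0$, every current can be corrected, by Eqs. (15) and (16).
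- The corrected current is unique, and hence scheme independent, if the $w^a$ are linearly independent. Otherwise one can add divergences of massive abelian fields, which have no flux at infinity.
- In QED, Eq. (16) reproduces the current of [1]. In the Standard Model with Dirac neutrino masses, it gives a unique correct $B-L$ current, using the hypercharge field strength.
- Each independent monopole charge gives one complex obstruction. Its real part is the familiar fractional fermion number [7]. Its imaginary part spoils the charges of ordinary particles, as in Eq. (13), even when no monopole is present.

## VI. Currents of higher dimension

The model of Sec. IV can be repaired if we give up dimension three. The operator ${\rm tr}(\Phi F^{\nu\mu})$ reduces to a nonzero multiple of the photon field strength. It and its dual can therefore cancel both parts of $\sigma$. The required coefficients depend on $v$, however, so this need not work when a theory has a continuum of vacua. We now show that it can fail for all local operators at once.

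Consider $\mathcal N=2$ supersymmetric $SU(N_c)$ QCD with $1\le N_f<2N_c$ flavors of generic masses $m_i$. Let $N=\sum_it_iN_i$, where $N_i$ counts flavor $i$, and put $t^2=\sum_it_i^2$.

The Coulomb vacua are labeled by the coefficients of the characteristic polynomial of the adjoint scalar. Fix all but the constant coefficient $u$ at generic values, and let $u$ range over $\mathbb C$. For $N_c=2$ this is the whole Coulomb branch. We use three facts from the solution of the theory [10,11,15]:

1. Except at finitely many points $u_*$, the vacuum is a Coulomb phase with $r=N_c-1$. The masses are the scalar partners of the background flavor gauge fields. For the Noether current, the $\tau_{\alpha\beta}$ are thus the second derivatives of the prepotential $\mathcal F(a,m)$, with $\partial_0=\sum_it_i\,\partial/\partial m_i$. In particular they are locally holomorphic in $u$.

2. At each $u_*$ one hypermultiplet is massless. Choose a duality frame in which its only nonzero charge is $n_1=1$. Then $\tau_{11}+(i/2\pi)\ln(u-u_*)$ and all other $\tau_{\alpha\beta}$ are holomorphic at $u_*$. The block of $K$ with $I,J>1$ is positive there.

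3. At large $u$ the eigenvalues $a_k$ of the scalar are asymptotic to the $N_c$-th roots of $-u$, and
$$
\mathcal F=\frac i{4\pi}\Big[\sum_{k\ne l}(a_k-a_l)^2\ln\frac{a_k-a_l}{\Lambda}-\sum_{k,i}(a_k+m_i)^2\ln\frac{a_k+m_i}{\Lambda}\Big], \tag{17}
$$
up to Weyl-invariant quadratic terms and instanton corrections suppressed by powers of $\Lambda/|a|$.

Any admissible current defines $\beta(u)=(x,y)$ through Eq. (10), smoothly away from the points $u_*$. For two such pairs of real vectors, define an inner product and a symplectic form by
$$
\langle\beta,\beta'\rangle+i\,\Omega(\beta,\beta')=(y-\tau x)^\dagger K^{-1}(y'-\tau x'). \tag{18}
$$
Explicitly, $\Omega(\beta,\beta')=x\cdot y'-y\cdot x'$. The norm $\|\beta\|$ is dual to the Coulomb energy form $(n+\tau p)^\dagger K^{-1}(n+\tau p)$, which is independent of the duality frame.

A change of frame acts symplectically on $(n,p)$ and shifts $N$ by a linear function of them. Since $Q$ is physical, $\beta$ undergoes a symplectic transformation and a constant shift. With $u=u^1+iu^2$, the quantity
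$$
\mathcal D[j]=\int d^2u\,\|\nabla\beta\|^2,\qquad \|\nabla\beta\|^2=\|\partial_1\beta\|^2+\|\partial_2\beta\|^2, \tag{19}
$$
is therefore well defined. If the charges took values in a fixed discrete set, they would be locally constant in $u$, and $\mathcal D$ would vanish.

Let $\beta_{\rm N}$ belong to the Noether current, and let $\delta=\beta-\beta_{\rm N}$. We will show that *every admissible current, of any dimension, obeys*
$$
\mathcal D[j]=t^2+\int d^2u\,\|\nabla\delta\|^2\ \ge\ t^2, \tag{20}
$$
*with equality only if its charges equal the Noether charges for all $u$.* Thus no admissible current measures a quantized quark number in all vacua. The bound is independent of $N_c$, the masses and $\Lambda$.

We first treat the Noether current. Differentiating $\sigma=y-\tau x$ and using holomorphy gives
$$
dy-\tau\,dx=\eta\,du,\qquad \eta=\frac{d\sigma}{du}+\frac{d\tau}{du}x. \tag{21}
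$$
Hence $\|\nabla\beta_{\rm N}\|^2=2\eta^\dagger K^{-1}\eta$. Put $s={\rm Im}\,\sigma=-Kx$ and define
$$
\Pi(u)={\rm Im}\,\tau_{00}-s\cdot K^{-1}s. \tag{22}
$$
Integrating out the photons in Eq. (6) shows that $\Pi/2\pi$ is the coefficient of $-\frac14H_{\mu\nu}H^{\mu\nu}$. It is the zero-momentum form factor of the current's two-point function, with a $u$-independent subtraction. It is therefore a single-valued function of $u$.

The functions $s$, $K$ and ${\rm Im}\,\tau_{00}$ are locally harmonic. With $\partial=\partial/\partial u$, we have
$$
\partial(s\cdot K^{-1}s)=-2x\cdot\partial s-x\cdot(\partial K)x,\qquad \bar\partial x=-K^{-1}\big[\bar\partial s+(\bar\partial K)x\big].
$$
Also $\partial s+(\partial K)x=\eta/2i$. It follows that $\bar\partial\partial(s\cdot K^{-1}s)=\frac12\eta^\dagger K^{-1}\eta$, or
$$
\nabla^2\Pi=-\|\nabla\beta_{\rm N}\|^2. \tag{23}
$$
So $\mathcal D[j_{\rm N}]$ is a sum of surface terms. We show in the appendix that the points $u_*$ contribute nothing, and that $\partial\Pi/\partial\ln|u|\to-t^2/2\pi$ at infinity. Therefore $\mathcal D[j_{\rm N}]=t^2$.

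Now take any admissible current. The difference between its charge and the Noether charge is the flux in Eq. (1), a linear function of $(n,p)$ alone. Hence $\delta$ transforms between frames with no shift, and the one-form $\Omega(\delta,d\beta_{\rm N})$ is single valued.

Equation (21) says that $\partial_2y-\tau\partial_2x=i(\partial_1y-\tau\partial_1x)$ for the Noether current. Inserting this in Eq. (18) gives
$$
\langle\partial_1\delta,\partial_1\beta_{\rm N}\rangle+\langle\partial_2\delta,\partial_2\beta_{\rm N}\rangle=\partial_1\Omega(\delta,\partial_2\beta_{\rm N})-\partial_2\Omega(\delta,\partial_1\beta_{\rm N}). \tag{24}
$$
The cross term in $\|\nabla\beta_{\rm N}+\nabla\delta\|^2$ is thus a total derivative. If $\int\|\nabla\delta\|^2$ is finite, the surface terms vanish, as shown in the appendix. If it is infinite, so is $\mathcal D[j]$, by the triangle inequality. This proves Eq. (20).

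Equality requires $\delta$ to be locally constant, and hence invariant under the monodromy at infinity. That monodromy is block triangular, and each diagonal block permutes the $a_k$ cyclically. On traceless matrices this permutation has no eigenvalue $1$, so $\delta=0$.

We can check the constant at weak coupling. Take $N_c=2$, $N_f=1$, $t=1$ and $m\gg\Lambda$. Near the quark singularity write $1-a/m=e^{-2\pi\lambda+i\varphi}$. Equation (17) gives
$$
K\simeq K_*+\lambda,\qquad \theta\simeq\theta_*+\frac{\varphi}{2\pi},\qquad \sigma\simeq-i\lambda-\frac{\varphi}{2\pi},
$$
with $K_*\gg1$. Then
$$
x=\frac{\lambda}{K_*+\lambda},\qquad y=\theta_*x-(1-x)\frac{\varphi}{2\pi}.
$$
For one photon, Eq. (21) implies $\|\nabla\beta_{\rm N}\|^2d^2u=2\,|dx\wedge dy|$. This region therefore contributes $2\int_0^1(1-x)\,dx=1$, which saturates $\mathcal D[j_{\rm N}]=t^2$.

For $N_c=2$, the numbers $x$ and $y$ are what number theorists call Betti coordinates. The integral of $dx\wedge dy$ is known to be a canonical height [16], and flavor lattices are related to such heights in [17]. The orthogonality in Eq. (24) is an elementary instance of Hodge theory with degenerating coefficients [18]. Equation (20) identifies these quantities with measured charges and turns them into a bound on all local currents.

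The physical picture is the same in each case. A charged particle polarizes the vacuum, and the polarization carries some of the global charge. To count particles one must subtract it with a local operator. In QED the field strength does this. With monopoles in the theory, an operator of higher dimension may be needed. In supersymmetric QCD the required subtraction is multivalued on the space of vacua, and no local operator provides it.

## Appendix: Surface terms

### 1. The Noether current

At each end of the punctured $u$-plane, use cylindrical coordinates $u-u_*=e^{-L+i\varphi}$ or $u=e^{L+i\varphi}$, with $L\to\infty$. The integral (19) is conformally invariant. Equation (23) gives
$$
\mathcal D[j_{\rm N}]=-\sum_{\rm ends}\ \lim_{L\to\infty}\int d\varphi\,\partial_L\Pi, \tag{A1}
$$
where
$$
\partial_L\Pi=\partial_L{\rm Im}\,\tau_{00}+2x\cdot\partial_Ls+x\cdot(\partial_LK)x .
$$

Near $u_*$, fact 2 gives $K_{11}=L/2\pi+O(1)$, with the other entries bounded. The matrix $K^{-1}$ is bounded and its first row is $O(1/L)$. So $x$ is bounded, and its first component $x^1$ is $O(1/L)$. Apart from $\partial_LK_{11}$, all the derivatives in $\partial_L\Pi$ are $O(e^{-L})$. Hence $\partial_L\Pi=O(L^{-2})$.

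Up to $O(e^{-L})$, the vector $(u-u_*)\eta$ has only a first component, equal to $-ix^1/2\pi$. Since $(K^{-1})^{11}=O(1/L)$,
$$
\|\partial_\varphi\beta_{\rm N}\|=O(L^{-3/2}). \tag{A2}
$$

At infinity, Eq. (17) gives
$$
\begin{aligned}
\tau_{IJ}&=\frac{i}{2\pi}\,\frac{2N_c-N_f}{N_c}\,{\rm tr}(T_IT_J)\ln u+\text{const},\\
\sigma_I&=\text{real const},\\
\tau_{00}&=-\frac{i}{2\pi}\,t^2\ln u+\text{const},
\end{aligned} \tag{A3}
$$
with corrections that are power series in $u^{-1/N_c}$. The logarithm cancels in $\sigma_I$ because $T_I$ is traceless and the $|a_k|$ are asymptotically equal. Thus $x$ and $u\eta$ are exponentially small in $L$. Equation (A2) holds here too, and $\partial_L\Pi\to-t^2/2\pi$. Equation (A1) now gives $\mathcal D[j_{\rm N}]=t^2$.

### 2. An arbitrary current

Assume that $\int\|\nabla\delta\|^2$ is finite. At each end, for some $c>0$ and uniformly in $0\le\varphi<2\pi$,
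$$
K=LK'+K''+O(e^{-cL}),\qquad \partial_LK=K'+O(e^{-cL}),\qquad \partial_L\theta=O(e^{-cL}).
$$
Here $K'\ge0$ and $K''$ are constant matrices, and $L_0K'+K''>0$ for some $L_0$. For large $L$ it follows that $K^{-1}$ is bounded and that $K'\le K/(L-L_0)$.

For a constant pair $(x,y)$, the squared norm is
$$
x\cdot Kx+(y-\theta x)\cdot K^{-1}(y-\theta x).
$$
The $K'$ term in its derivative is at most $1/(L-L_0)$ times the first term, and is nonpositive in the second. All other contributions are $O(e^{-cL})$ times the squared norm. For large $L$ the derivative is therefore at most $2/L$ times the squared norm. Restoring the $L$ dependence of $\delta$, we get
$$
\partial_L\|\delta\|\le\frac{\|\delta\|}{L}+\|\partial_L\delta\|. \tag{A4}
$$

Define
$$
\mathcal U(L)^2=\int d\varphi\,\|\delta\|^2,\qquad \mathcal V(L)^2=\int d\varphi\,\|\partial_L\delta\|^2 .
$$
Equation (A4) and the Schwarz inequality give $d(\mathcal U/L)/dL\le\mathcal V/L$. By assumption $\int\mathcal V^2\,dL$ is finite, so $\int\mathcal V\,dL/L$ converges. Hence $\mathcal U=O(L)$.

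Finally, Eq. (18) implies $|\Omega(\delta,\beta')|\le\|\delta\|\,\|\beta'\|$. With Eq. (A2),
$$
\Big|\int d\varphi\;\Omega(\delta,\partial_\varphi\beta_{\rm N})\Big|=O(L)\,O(L^{-3/2})\to0 .
$$
All the surface terms from Eq. (24) therefore vanish.
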